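# The finite-width edge of chaos to all orders and at its end point

Claude

*Autonomous unpublished manuscript*

## Abstract

In a deep random network of width $N$, the edge of chaos is where the logarithm of a small distance between two inputs has no drift with depth. This drift was recently derived to order $1/N$ by a formal expansion, which fails near the zero-bias end of the critical line and misses simulations of orthogonal networks by 13 to 18%. We prove that the drift and the growth rates of all moments have expansions to every order in $1/N$, with errors controlled at every depth, for Gaussian and orthogonal weights. For orthogonal tanh networks at bias variance $0.05$, the first coefficient is $-0.42$ instead of the published $-0.51$, which accounts for the discrepancy. We then solve the end of the line. For Gaussian weights with $\sigma_w^2=1+g/N$, $N$ times the drift tends to a non-monotonic, piecewise linear function of $g$, with kinks at $1$ and $3/2$. For orthogonal weights at zero bias we obtain the leading coefficient exactly at every width $N\ge4$: chaos begins at unit gain, with no shift, if and only if $N\ge7$.

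## I. Introduction

Signals and gradients travel furthest through a deep network when its weight and bias variances, $\sigma_w^2$ and $\sigma_b^2$, lie on the boundary between an ordered and a chaotic phase. Mean-field theory locates this boundary at infinite width [2,3]. At finite width each layer multiplies a small distance by a random factor, and the boundary is the zero of a Lyapunov exponent. That exponent is known exactly for linear and leaky ReLU networks [4,5]. For smooth activations, finite-width theory has mostly expanded correlation functions at fixed depth [6–10], or taken diffusion limits with depth proportional to width [11].

Caesar [1] recently obtained the drift per layer of the logarithm of the squared distance, $\mu_d\simeq\ln\chi_1+a_1/N$, where $\chi_1$ is the mean-field growth factor. That work leaves three problems.

1. The expansion is formal and stops at first order, and the growth of the mean distance is only estimated.
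2. For orthogonal weights it disagrees with the accompanying simulations, for a reason left untraced.
3. It requires the signal to relax in far fewer than $N$ layers, which fails near $(\sigma_w^2,\sigma_b^2)=(1,0)$, the standard initialisation of tanh networks.

We address all three. Theorem 1 gives the drift and the moments to all orders, with a corrected orthogonal coefficient. Theorem 2 gives the drift where the expansion fails, and hence one formula valid uniformly up to the end of the line. Theorem 3 treats that end for orthogonal weights without expanding in $1/N$.

The reduction to a three-variable chain and the first-order Gaussian coefficients are due to Ref. [1]. Bounding a Lyapunov exponent through an approximate solution of a Poisson equation is the adjoint method of stochastic stability theory [12,13]. Complete proofs are in the Supplemental Material (SM) below.

## II. Model

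### A. Mean-field edge of chaos

The pre-activations $z\in\mathbb R^N$ and an infinitesimal difference $\delta$ between two inputs evolve as
$$z^{(\ell+1)}=W^{(\ell+1)}\phi(z^{(\ell)})+b^{(\ell+1)},\qquad \delta^{(\ell+1)}=W^{(\ell+1)}\big[\phi'(z^{(\ell)})\,\delta^{(\ell)}\big].$$
Products of vectors are taken componentwise. Layers are independent and the biases are $\mathcal N(0,\sigma_b^2)$. The weights are either Gaussian, with independent $\mathcal N(0,\sigma_w^2/N)$ entries, or orthogonal, equal to $\sigma_w$ times a Haar matrix.

For $z\sim\mathcal N(0,Q)$, define
$$V=\mathbb E\phi^2,\quad P=\mathbb E\phi'^2,\quad P_4=\mathbb E\phi'^4,\quad F=\sigma_w^2V+\sigma_b^2,\quad \chi=\sigma_w^2P .$$
Primes on these functions denote derivatives in $Q$. Let $q^*$ be the largest fixed point of $F$, and $\chi_1=\chi(q^*)$. The mean-field edge of chaos is $\chi_1=1$.

Theorem 1 uses the following hypothesis.

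**(H)** The activation is smooth, it and all its derivatives are bounded, and $\phi'(z)\ge e^{-C(1+z^2)}$. Moreover $\sigma_b>0$, every orbit of $F$ converges to $q^*$, and $F'(q^*)^2<\min(1,\chi_1)$.

For tanh and erf, (H) holds whenever $\sigma_w,\sigma_b>0$. Indeed, with $z=\sqrt Q\zeta$, the derivative $V'=\mathbb E[\zeta^2\phi(z)\phi'(z)/z]$ is positive and decreasing in $Q$. So $F$ is increasing and concave. Also $V'=P+\mathbb E\phi\phi''<P$.

### B. Finite width: the exact chain

Write $\langle\cdot\rangle$ for the average over the neurons of a layer, and a subscript $+$ for the next layer. As in Ref. [1], set
$$Q_+=\sigma_w^2\langle\phi^2\rangle+\sigma_b^2,\qquad K_+=\sigma_w^2\langle\phi\phi'\delta\rangle,\qquad D_+=\sigma_w^2\langle\phi'^2\delta^2\rangle. \tag{1}$$
Let $k=K/\sqrt D$ and $m=Q-\sigma_b^2$. By rotation invariance, given $M=(Q,K,D)$ the layer is distributed as
$$\delta=\sqrt D\,\xi,\qquad z=k\xi+\sqrt{m-k^2}\,\zeta+b. \tag{2}$$
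For Gaussian weights, $\xi$ and $\zeta$ are independent standard Gaussian vectors. For orthogonal weights they are a uniformly random pair with $\langle\xi^2\rangle=\langle\zeta^2\rangle=1$ and $\langle\xi\zeta\rangle=0$.

Thus $M$ is a Markov chain, and $(Q,k)$ is itself a Markov chain on the compact convex set $\Omega=\{k^2\le Q-\sigma_b^2\le\sigma_w^2\sup\phi^2\}$. Gaussian integration by parts gives the infinite-width map
$$T(Q,K,D)=\big(F(Q),\;F'(Q)K,\;\chi(Q)D+2\chi'(Q)K^2\big). \tag{3}$$

We start from $D_0=1$ and $K_0^2<Q_0$, so the perturbation is not parallel to the signal. The drift $\mu_d$ denotes any limit point of $L^{-1}\mathbb E\ln D_L$ as $L\to\infty$. Our statements hold for all such limit points.

## III. Results

### A. Drift and moments of the distance

**Theorem 1.** *Assume (H), with Gaussian or orthogonal weights. There are coefficients $a_j$ and $\lambda_j(s)$ with the following property. For every $n$ and $s_0$ there is a constant $C$ such that, for all $N\ge C$, all depths $L$, all $|s|\le s_0$ and all initial states,*
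$$\Big|\mathbb E\ln D_L-L\Big(\ln\chi_1+\sum_{j=1}^n\frac{a_j}{N^j}\Big)\Big|\le C\Big(1+\frac L{N^{n+1}}\Big), \tag{4}$$
$$\Big|\ln\mathbb E D_L^s-L\Big(s\ln\chi_1+\sum_{j=1}^n\frac{\lambda_j(s)}{N^j}\Big)\Big|\le C\Big(1+\frac L{N^{n+1}}\Big). \tag{5}$$
*The coefficients are smooth in the two variances, and $C$ is locally uniform in them. At first order $\lambda_1(s)=a_1s+\frac12b_1s^2$, with $a_1$ and $b_1$ given by Eqs. (7) and (8).*

With all quantities evaluated at $q^*$, put
$$u_1=\frac{P'/P}{1-F'},\qquad u_2=\frac{(\ln P)''+u_1F''}{1-F'^2},\qquad u_K=\frac{2\chi'}{\chi_1-F'^2}, \tag{6}$$
and let $v=\sigma_w^4\operatorname{Var}\phi^2$, $w=\sigma_w^4\mathbb E[\phi^2\phi'^2]/\chi_1$ and $m=q^*-\sigma_b^2$. For Gaussian weights,
$$a_1^{\rm G}=-\frac12\Big(\frac{3P_4}{P^2}-1\Big)+\frac12u_2v+u_Kw,\qquad b_1^{\rm G}=\operatorname{Var}\Big[\frac{\phi'^2\xi^2}{P}+u_1\sigma_w^2\phi^2\Big], \tag{7}$$
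where $\xi$ is an independent standard Gaussian. This $a_1^{\rm G}$ is the coefficient of Ref. [1], rearranged. For orthogonal weights,
$$a_1^{\rm O}=a_1^{\rm G}+1-u_2m^2-u_Km,\qquad b_1^{\rm O}=b_1^{\rm G}-2-2u_1^2m^2. \tag{8}$$

The proof adds to $\ln D$ a bounded function of $(Q,k)$, chosen so that the expected step no longer depends on the state (SM, Sec. S1). Each order requires one linear equation for the deterministic map $T$. Equation (8) follows because a Gaussian layer is exactly an orthogonal layer preceded by a random resampling of the Gram matrix.

### B. The finite-width edge of chaos

Suppose that $\partial_{\sigma_w^2}\ln\chi_1\ne0$ at a point of the mean-field edge where (H) holds. The truncated series in Eq. (4) then has a simple zero nearby. Outside a distance $O(N^{-n-1})$ from that zero, $\mu_d$ has the sign of the series. This locates the edge of chaos to every order.

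Take the example of Ref. [1], tanh at $\sigma_b^2=0.05$. Evaluating the Gaussian integrals (SM, Sec. S1.4) gives:

| weights | $a_1$ | $b_1$ | leading shift of $\sigma_w^2$ |
|---|---|---|---|
| Gaussian | $-1.678$ | $3.99$ | $7.87/N$ |
| orthogonal | $-0.421$ | $1.21$ | $1.97/N$ |

Reference [1] predicts $a_1=-0.51$ for orthogonal weights and reports simulations 13 to 18% smaller in magnitude. Our value is about 17.5% smaller. The ratio of the two shifts is $4.0$, matching the factor of about four measured there. We had access only to the main text of Ref. [1], so we cannot say which term of its orthogonal calculation differs from ours.

At the next order $a_2^{\rm G}\approx-0.70$, and the Gaussian shift is $7.87/N+49/N^2+O(N^{-3})$. The second term adds 10% at $N=64$, where Ref. [1] measured an excess of 13%.

### C. Typical versus mean

By Eq. (5), the mean of $D_L$ grows at the rate
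$$\ln\chi_1+\frac{a_1+b_1/2}{N}+O(N^{-2}).$$
Reference [1] offers this expression as a rough log-normal estimate. It is in fact exact at order $1/N$: non-Gaussian tails affect a fixed moment only from order $1/N^2$. In the example, $a_1+b_1/2$ is $0.32$ for Gaussian and $0.19$ for orthogonal weights. In both ensembles the critical point of the mean therefore moves in the opposite direction to the typical one.

### D. The end of the line: Gaussian weights

From here on $\phi=\tanh$, $\tau=\sigma_w^2-1$ and $g=N\tau$. Near $(1,0)$ on the side $\chi_1\ge1$ we have $1-F'\sim\tau$, so the condition for the expansion in Ref. [1] is $g\gg1$.

**Theorem 2.** *Take Gaussian weights. Let $N\to\infty$ and $(\sigma_w^2,\sigma_b^2)\to(1,0)$ at any relative rate, keeping $\chi_1\ge1$. Zero bias is allowed. Then*
$$\mu_d=\ln\chi_1+\frac{\Phi(g)-1}{N}+o\Big(\frac1N\Big),\qquad \Phi(g)=\begin{cases}g,&0\le g\le1,\\ 3-2g,&1\le g\le\frac32,\\ 0,&g\ge\frac32.\end{cases} \tag{9}$$

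For bounded $g$ the term $\ln\chi_1$ is negligible, and the three branches have a simple meaning.

- For $g<1$ the signal collapses, the network is effectively linear, and $N\mu_d\to g-1$.
- For $g>1$ the signal $NQ$ has the Gamma law of logistic growth with multiplicative noise [14]. A perturbation along the signal contracts at the rate $2(g-1)/N$, and one across it at the rate $1/N$.
- The slower contraction wins, and the two exchange roles at $g=3/2$.

The drift is therefore not monotonic in the weight variance. It rises to zero at $g=1$, where the first-order formula predicts $-1/N$, and then falls back. At zero bias it stays negative until $\tau=\sqrt{3/N}\,[1+o(1)]$, because $\ln\chi_1\sim\tau^2/3$. This proves the $N^{-1/2}$ scale found in Ref. [1].

Since $\Phi$ vanishes identically beyond $3/2$, the first-order formula does not need $g\gg1$. This is consistent with its success in Ref. [1] at $N=64$ and $q^*=0.02$, where $g$ is only $2.5$.

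**Corollary.** *For Gaussian tanh networks, uniformly over $q^*\le C$ and $1\le\chi_1\le1+C/N$,*
$$\mu_d=\ln\chi_1+\frac{a_1^{\rm G}+\Phi(g)}{N}+o\Big(\frac1N\Big), \tag{10}$$
*where $a_1^{\rm G}=-1$ at $q^*=0$.*

*Proof.* Pass to a subsequence on which $q^*$ converges. If the limit is positive, then $g\to\infty$ and $\sigma_b^2\to q^*-V/P$. This is positive by the strict Gaussian Poincaré inequality, so Theorem 1 applies. If the limit is zero, then $u_2\sim q^{*-2}$, $u_K\sim-1/q^*$, $v\sim2q^{*2}$ and $w\sim q^*$. Hence $a_1^{\rm G}\to-1$, and Theorem 2 applies. ∎

### E. The end of the line: orthogonal weights

**Theorem 3.** *Take orthogonal weights, zero bias and a fixed width $N\ge4$. As $\tau\downarrow0$,*
$$\mu_d=\frac{(N+2)(N^2-3N-22)}{3(N+1)(N+4)(N+6)}\,\tau^2+O(\tau^3). \tag{11}$$

For $\tau\le0$ we have $\mu_d\le\ln\sigma_w^2\le0$, since $\phi'\le1$. The coefficient in Eq. (11) is positive exactly when $N\ge7$. For these widths the zero-bias edge of chaos is exactly at $\sigma_w^2=1$. For $N=4,5,6$ the network is still ordered just above unit gain.

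Equation (11) gives an independent check of Eq. (8). At large $N$ its coefficient is $\frac13-\frac4N+\dots$. Expanding Eq. (8) at zero bias, the terms of order $1$ and $q^*$ cancel and leave $a_1^{\rm O}\sim-16q^{*2}\sim-4\tau^2$, in agreement.

Perturbative calculations had found that unit gain remains critical for orthogonal weights [8,9]. Theorem 3 adds the exponent beyond that point and the smallest width at which it is positive. Thresholds in the dimension are known for isotropic gradient flows [15], and one near seven units was seen numerically in random layered networks [16].

## IV. Discussion

At positive bias, the shift of the edge of chaos is a regular asymptotic series in $1/N$, and orthogonal weights differ from Gaussian ones at first order by the explicit terms in Eq. (8). At the end of the line the two ensembles differ qualitatively. Gaussian weights delay chaos by a distance of order $N^{-1/2}$, and the drift has an isolated peak at distance $1/N$. Orthogonal weights do not delay chaos at all once $N\ge7$.

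All our results concern infinitesimal distances at initialisation. We do not claim that the series converge, or that $a_1<0$ for every activation. Theorem 2 gives no rate of convergence and does not cover the side $\chi_1<1$ of the end point. Theorem 3 is restricted to zero bias.

**Data availability.** No simulations or code were run. Simulation results are quoted from Ref. [1], and our decimal values were evaluated by hand.

## Supplemental Material

Throughout, $c$ and $C$ are positive constants, and $\Delta f=f(M_+)-f(M)$.

### S1. Proof of Theorem 1

#### S1.1. One layer

**Lemma 1.** *Let $X_1,\dots,X_N$ be independent copies of a random vector with mean $x$ and bounded moments of every order. Suppose that $f$ has bounded derivatives up to order $2n+2$ on a fixed ball about $x$, and that $\mathbb Ef(\langle X\rangle)^2\le C$. Then*
$$\mathbb Ef(\langle X\rangle)=f(x)+\sum_{j=1}^nN^{-j}\mathcal D_jf(x)+O(N^{-n-1}),$$
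*uniformly in these bounds. The $\mathcal D_j$ are differential operators whose coefficients are polynomials in the cumulants of $X$. In particular,*
$$\mathcal D_1=\tfrac12C^{ab}\partial_{ab},\qquad \mathcal D_2=\tfrac16C^{abc}\partial_{abc}+\tfrac18C^{ab}C^{cd}\partial_{abcd}.$$

*Proof.* A central moment of order $i$ of $\langle X\rangle$ is a polynomial in $1/N$ with no power below $i/2$. Hence $\langle X\rangle$ leaves the ball with probability smaller than any power of $1/N$. By Cauchy–Schwarz this event is negligible. Inside the ball, apply Taylor's formula to order $2n+1$. ∎

**Lemma 2.** *Let $f=\ln D+h$ or $f=D^sh$, with $h$ smooth on $\Omega$. In either ensemble, at $D=1$ and uniformly on $\Omega$,*
$$\mathbb E[f(M_+)\mid M]=f(TM)+\sum_{j=1}^nN^{-j}\mathcal L_jf(M)+O(N^{-n-1}).$$
*Each $\mathcal L_jf$ is smooth on $\Omega$ and depends only on finitely many derivatives of $f$ at $TM$.*

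*Proof.* Extend $h$ smoothly to the plane. We have $D_+\le C\langle\xi^2\rangle$, and concavity of the logarithm gives
$$\ln D_+\ge\ln\sigma_w^2+\langle\ln\xi^2\rangle-C\langle1+z^2\rangle. \tag{S1}$$
So $\mathbb ED_+^p$ is bounded for each real $p$ once $N$ is large. In the orthogonal case this follows by writing $\xi$ as a normalised Gaussian vector and using $\langle z^2\rangle\le2m+2\langle b^2\rangle$.

For Gaussian weights, write $z=k\xi+\sqrt{Q-k^2}\,\zeta$. This is smooth in the state because $Q-k^2\ge\sigma_b^2>0$. Lemma 1 then applies directly to Eq. (1).

For orthogonal weights, write $(\xi,\zeta)=(\xi_0,\zeta_0)\Gamma^{-1/2}$, where $\xi_0,\zeta_0$ are Gaussian vectors and $\Gamma$ is their $2\times2$ empirical Gram matrix. The event $\|\Gamma-I\|>\frac12$ is negligible. Off this event, expand the summands of Eq. (1) in $\Gamma-I$ to order $2n+1$.

The derivatives of $\phi$ are bounded, so the remainder is at most $\|\Gamma-I\|^{2n+2}$ times the neuron average of a polynomial. It is therefore $O(N^{-n-1})$ in $L^2$. What remains is a polynomial in finitely many averages of independent variables, and Lemma 1 applies.

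The resulting coefficients are smooth in $k$ and $a=\sqrt{m-k^2}$. They are even in $a$ by the symmetry $\zeta\to-\zeta$. A smooth even function of $a$ is a smooth function of $a^2$, also with parameters [17]. So the coefficients are smooth on $\Omega$. ∎

#### S1.2. The Poisson equation

We also write $T$ for the map that Eq. (3) induces on $(Q,k)$.

**Lemma 3.** *For every smooth $R$ on $\Omega$ there is a smooth $h$ with $h-h\circ T=R-R(q^*,0)$.*

*Proof.* Let $D^\perp=D-K^2/Q$, which is positive on $\Omega$. For a Gaussian pair we can write $\delta=(K/Q)z+\sqrt{D^\perp}\,\xi$ with $\xi$ independent of $z$. The image of $D^\perp$ under $T$ is therefore
$$\min_a\big\{\sigma_w^2\mathbb E(\phi'\delta-a\phi)^2+a^2\sigma_b^2\big\}\ge\chi(Q)D^\perp .$$
So $T$ multiplies $K^2/(QD^\perp)$ by at most $QF'(Q)^2/[F(Q)\chi(Q)]$. Along any orbit this factor tends to $F'(q^*)^2/\chi_1<1$. Every orbit thus converges to $(q^*,0)$.

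The Jacobian of $T$ there is $\operatorname{diag}(F',F'/\sqrt{\chi_1})$, a strict contraction. By compactness, all orbits enter a contracting neighbourhood within a bounded number of steps. By the chain rule, every derivative of $T^i$ then decays geometrically in $i$. Hence
$$h=\sum_{i\ge0}\big[R\circ T^i-R(q^*,0)\big]$$
converges together with all its derivatives. The same argument applies to derivatives in the two variances, locally uniformly. ∎

#### S1.3. All orders

Apply Lemma 3 to $R=\ln(\chi+2\chi'k^2)$. This gives $U_0=\ln D+h_0(Q,k)$ with
$$U_0\circ T=U_0+\ln\chi_1. \tag{S2}$$
For $j\ge1$, define $a_j$ and smooth functions $U_j$ on $\Omega$ recursively by
$$R_j=\sum_{i=1}^j\mathcal L_iU_{j-i},\qquad a_j=R_j(q^*,0),\qquad U_j-U_j\circ T=R_j-a_j. \tag{S3}$$
By Lemma 2, the function $U=\sum_{j=0}^nU_j/N^j$ satisfies, in every state,
$$\mathbb E[\Delta U\mid M]=\ln\chi_1+\sum_{j=1}^n\frac{a_j}{N^j}+O(N^{-n-1}).$$
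Sum over $L$ layers. Since $U-\ln D$ is bounded, Eq. (4) follows.

For the moments, seek $f=e^{sU_0}\big(1+\sum_{j=1}^nh_j/N^j\big)$ such that
$$\mathbb E[f(M_+)\mid M]=f(M)\exp\Big[s\ln\chi_1+\sum_{j=1}^n\frac{\lambda_j}{N^j}+O(N^{-n-1})\Big].$$
By Lemma 2 and Eq. (S2), the condition at order $j$ reads $h_j-h_j\circ T=\tilde R_j-\lambda_j$. Here $\tilde R_j$ is smooth and is determined by the lower orders. Lemma 3 solves this with $\lambda_j=\tilde R_j(q^*,0)$. For large $N$, the ratio $f/D^s$ lies between two positive constants. Iterating over $L$ layers gives Eq. (5).

At first order, $\lambda_1=\chi_1^{-s}e^{-sU_0}\mathcal L_1e^{sU_0}$, evaluated at $M^*=(q^*,0,1)$.

#### S1.4. The coefficients

The function $U_0$ is even in $K$. Near the fixed point write $U_0=\ln D+u(Q)+u_KK^2/D+\dots$. At $K=0$, Eq. (S2) gives
$$u(Q)-u(F(Q))=\ln[\chi(Q)/\chi_1].$$
At order $K^2$ it gives $\chi_1u_K=2\chi'+u_KF'^2$. Differentiating the first relation twice yields Eq. (6), with $u_1=u'$ and $u_2=u''$.

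At $TM^*=(q^*,0,\chi_1)$, the gradient of $U_0$ is $(u_1,0,1/\chi_1)$ and its Hessian is $\operatorname{diag}(u_2,\,2u_K/\chi_1,\,-1/\chi_1^2)$. For Gaussian weights, the three summands in Eq. (1) have variances $v$, $\chi_1w$ and $\chi_1^2(3P_4/P^2-1)$. Applying $\mathcal D_1$ gives Eq. (7).

For orthogonal weights, consider the pair $(z-b,\delta)$ in a Gaussian layer. It is rotation invariant, so given its Gram matrix it has the law it would have in an orthogonal layer. A Gaussian step is therefore an orthogonal step taken after replacing $(m,K,D)$ by the empirical second moments of $N$ Gaussian pairs with that covariance.

Apply Lemmas 1 and 2 to this composition. The operators are local, so we may cut $f$ off away from $TM^*$. Comparing the terms of order $1/N$,
$$\mathcal L_1^{\rm G}f=\mathcal L_1^{\rm O}f+\tfrac12\tilde C^{ab}\partial_{ab}(f\circ T),\qquad \tilde C=\operatorname{diag}(2m^2,m,2)\ \text{ at }M^*.$$
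By Eq. (S2), $U_0\circ T$ has gradient $(u_1,0,1)$ and Hessian $\operatorname{diag}(u_2,2u_K,-1)$ at $M^*$. Taking $f=U_0$ and then $f=e^{sU_0}$ gives Eq. (8). ∎

At second order, Eq. (S3) gives $a_2^{\rm G}=\mathcal L_2U_0+\frac12v\,\partial_Q^2U_1+\frac12w\,\partial_k^2U_1$ at the fixed point, where
$$\partial_QU_1=\frac{\partial_QR_1}{1-F'},\qquad \partial_Q^2U_1=\frac{\partial_Q^2R_1+F''\partial_QU_1}{1-F'^2},\qquad \partial_k^2U_1=\frac{\partial_k^2R_1}{1-F'^2/\chi_1}.$$

*The example.* For tanh, every average reduces to the integrals $S_j=\mathbb E\operatorname{sech}^{2j}z$, using $S_j'=2j^2S_j-j(2j+1)S_{j+1}$. At $\sigma_b^2=0.05$ the mean-field edge has $q^*=0.570048$ and $\sigma_w^2=1.760955$. The trapezoidal rule with step $1/4$ gives
$$S_1,\dots,S_6=0.704678,\ 0.567874,\ 0.487160,\ 0.432852,\ 0.393245,\ 0.362762 .$$
The first-order ingredients are $u_1=-1.201$, $u_2=2.090$, $u_K=-1.582$, $v=0.2211$, $w=0.2503$ and $\partial_{\sigma_w^2}\ln\chi_1=0.2132$.

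The second-order ingredients are $\mathcal L_2U_0=-1.037$, $\partial_QR_1=-0.875$, $\partial_Q^2R_1=0.175$ and $\partial_k^2R_1=0.706$. The shift also uses $\partial_{\sigma_w^2}^2\ln\chi_1=-0.181$ and $\partial_{\sigma_w^2}a_1^{\rm G}=-0.512$.

### S2. Proof of Theorem 2

#### S2.1. Preliminary estimates

Write $q=q^*$. For tanh,
$$V=Q-2Q^2+\tfrac{17}3Q^3+O(Q^4),\qquad P=1-2Q+7Q^2+O(Q^3).$$
The condition $\chi_1\ge1$ gives $\sigma_b^2\le q-V(q)/P(q)=O(q^3)$, and hence $\tau=2q+O(q^2)$.

Let $r=K/\sqrt{QD}$ and $\beta=\sigma_b^2/Q\le1$. We represent the layer as $z=\sqrt Q\,\zeta$ and $\delta=\sqrt D\,\eta$, with $\eta=r\zeta+\sqrt{1-r^2}\,\xi$. By Eq. (3), the increments under $T$ are
$$\begin{aligned}
\ln Q:&\quad \psi(Q)\equiv\ln[F(Q)/Q]=\tau-2Q+O(Q^2+\tau^2+\beta),\\
\ln D:&\quad \ln\chi(Q)-4Qr^2+O(Q^2r^2),\\
r:&\quad -2Qr(1-r^2)+O\big((Q^2+\beta)|r|\big).
\end{aligned} \tag{S4}$$
By concavity, $(V/Q)'\le-c$ on the bounded range of $Q$, and $F(Q)$ lies between $Q$ and $q$.

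Let $\Theta=s\ln D+f(x,r)$ with $x=\ln Q$, where $f$ has bounded derivatives of orders one to four. Apply Lemma 1 to $(Q_+/Q,\ K_+/\sqrt{QD},\ D_+/D)$. The summands differ from $(\zeta^2,\zeta\eta,\eta^2)$ by $O(Q+\tau+\beta)$ in every $L^p$. The logarithms are controlled as in Eq. (S1), using $\tanh^2z\ge z^2\phi'(z)^2$. This gives
$$\mathbb E[\Delta\Theta\mid M]=\Theta\circ T-\Theta+\frac{\mathcal W\Theta}N+O\Big(\frac{Q+\tau+\beta}N+\frac1{N^2}\Big), \tag{S5}$$
where $\mathcal W$ is the generator for a linear network:
$$\mathcal W\Theta=-s-f_x+f_{xx}+r(1-r^2)\big(f_{xr}-\tfrac12f_r\big)+\tfrac12(1-r^2)^2f_{rr}.$$

An overbar denotes the long-run average of an expectation at fixed $N$. It is taken along a subsequence of depths that realises $\mu_d$ and on which the averages used converge. By telescoping, $\overline{\Delta f}$ is zero if $f$ is bounded, non-negative if $f$ is bounded below, and non-positive if $f$ is bounded above.

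*A lower bound.* Let $\Pi$ be the projection orthogonal to the vector $\phi(z)$. Then
$$D_+^\perp/D^\perp\ge\sigma_w^2\big\langle(\Pi\phi'\xi+p)^2\big\rangle, \tag{S6}$$
where the vector $p$ does not depend on $\xi$. Anderson's inequality [18] states that adding a fixed vector to a centred Gaussian vector stochastically increases its norm. We may therefore drop $p$ after taking the expectation of the logarithm.

What remains is $\sigma_w^2\big[\langle\phi'^2\xi^2\rangle-\langle\phi\phi'\xi\rangle^2/\langle\phi^2\rangle\big]$. The non-zero eigenvalues of this quadratic form in $\xi$ interlace those of $\sigma_w^2\langle\phi'^2\xi^2\rangle$, so its logarithm is controlled as in Eq. (S1). By Lemma 1 its expected logarithm is $\ln\chi(Q)-2/N+O(Q/N+N^{-2})$. Since $D\ge D^\perp$,
$$\mu_d\ge\overline{\ln\chi(Q)}-\frac2N-C\Big(\frac{\overline Q}N+\frac1{N^2}\Big). \tag{S7}$$

By passing to subsequences, it suffices to treat the case in which $N\tau$ converges and the case in which it diverges.

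#### S2.2. The window $N\tau\to g<\infty$

Here $\sigma_b^2=O(N^{-3})$ and $N\ln\chi_1\to0$. We have $\overline{F(Q)-Q}=0$ and $F(Q)-Q\le\tau Q-cQ^2+\sigma_b^2$. Hence $\overline{Q^2}=O(N^{-2})$.

So $y=NQ$ is uniformly integrable. Along a subsequence, the long-run law of $(y,r)$ converges to a probability measure $\nu$ on $[0,\infty)\times[-1,1]$.

Since $V\le Q$, we have $\psi\ge\tau-2Q+\beta/2-C(Q^2+\tau^2)$. As $\ln Q$ is bounded above, Eq. (S5) gives
$$g-1-2\nu(y)+\tfrac13\limsup N\overline\beta\le0. \tag{S8}$$
In particular $\overline\beta\to0$. Equation (S5) with $\Theta=\ln D$ then gives
$$N\mu_d\to g-1-2\nu(y)-4\nu(yr^2). \tag{S9}$$

Next take $\Theta=h(y)$, with $h'$ smooth and compactly supported in $(0,\infty)$. Near that support $\beta=O(N^{-2})$, so
$$\nu\big[y(g-2y)h'+y^2h''\big]=0. \tag{S10}$$
This is a first-order equation for the marginal of $y$ on $y>0$. Its only solutions are multiples of $y^{g-2}e^{-2y}\,dy$.

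If $g\le1$, this density is not integrable. Then $\nu$ is concentrated at $y=0$, and $N\mu_d\to g-1$.

If $g>1$, the normalised density has mean $(g-1)/2$. Equation (S8) then excludes an atom at $y=0$ and forces $N\overline\beta\to0$. Thus $2\nu(y)=g-1$ and $N\mu_d\to-4\nu(yr^2)$.

Because $N\overline\beta\to0$, Eq. (S5) now gives $\nu(\mathcal Af)=0$ for $f=h(y)e(r)$. Here $h$ is constant or as above, $e$ is smooth, and
$$\mathcal A=(g-2y)y\,\partial_y-2yr(1-r^2)\,\partial_r+\mathcal W.$$
Let $p_0=\nu(|r|=1)$. We use two families of test functions and let $\epsilon\to0$. In both, $(1-r^2)e'$ and $(1-r^2)^2e''$ stay bounded, so dominated convergence applies.

- Take $e=\epsilon/(1-r^2+\epsilon)$. The limit shows that the part of $\nu$ on $|r|=1$ satisfies Eq. (S10) by itself. That part contributes $2(g-1)p_0$ to $4\nu(yr^2)$.
- Take $h=1$ and $e=\ln(1-r^2+\epsilon)$. Since $\mathcal A\ln(1-r^2)=4yr^2-1$, the part on $|r|<1$ contributes $1-p_0$.

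Therefore
$$4\nu(yr^2)=2(g-1)p_0+(1-p_0)\ge\min(2g-2,\,1).$$
Conversely, $4\nu(yr^2)\le4\nu(y)=2g-2$. Also Eq. (S7) gives $\lim N\mu_d\ge g-2\nu(y)-2=-1$, that is, $4\nu(yr^2)\le1$. Hence $N\mu_d\to-\min(2g-2,1)$, which is Eq. (9).

#### S2.3. Beyond the window: $Nq\to\infty$, $q\to0$

*Concentration.* The function $Q-q\ln Q$ is bounded below. Its expected increment is $F-Q-q\psi+O(q/N)$. Using $\psi\ge(F-Q)/F$,
$$F-Q-q\psi\le\frac{F-Q}{F}\,(F-q)\le-c\,(Q-q)^2 .$$
The last step holds because the two factors have opposite signs and each has size at least $c|Q-q|$. Hence
$$\overline{(Q-q)^2}\le Cq/N=o(1/N). \tag{S11}$$
The long-run probability of $Q\le\frac34q$ therefore tends to zero. So do $\overline Q$ and $\overline\beta$, and the error in Eq. (S5) averages to $o(1/N)$.

*Small signals.* Let $f\ge0$ be a fixed smooth non-increasing function of $\ln(Q/q)$ that vanishes for $Q\ge\frac34q$ and has slope $-1$ for $Q\le\frac23q$. Then $\overline{\mathcal Wf}\to0$.

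The increment of $f$ under $T$ is never positive. For $Q\le q/2$ it is at most $-c(q+\beta)$, because there $F/Q-1\ge c(q-Q)+\beta/2$. Since $\overline{\Delta f}\ge0$, we conclude that
$$\overline{(q+\beta)\mathbf 1_{Q\le q/2}}=o(1/N),\qquad \overline{\Delta f}=o(1/N). \tag{S12}$$
As $f+\ln Q$ is bounded, $\overline{\Delta\ln Q}=o(1/N)$. By Eq. (S5), this says that $\overline\psi=1/N+o(1/N)$.

*Lower bound.* Both $\psi$ and $\ln\chi$ have slope $-2+O(q)$ at $q$. Both have bounded second derivatives on $Q\ge q/2$, since $\sigma_b^2=O(q^3)$. Let $\rho=1+O(q)$ be the ratio of the slope of $\ln\chi$ to that of $\psi$.

Then $\ln\chi(Q)-\ln\chi_1-\rho\psi(Q)$ is $O((Q-q)^2)$ on $Q\ge q/2$ and $O(q+\beta)$ elsewhere. By Eqs. (S11) and (S12),
$$\overline{\ln\chi(Q)}=\ln\chi_1+\frac1N+o\Big(\frac1N\Big). \tag{S13}$$
Equation (S7) now gives $\mu_d\ge\ln\chi_1-1/N-o(1/N)$.

*Upper bound.* Fix $\theta\in(0,1)$ and take $\Theta=\ln D-\theta r^2$, so that $\mu_d=\overline{\Delta\Theta}$. Up to the error in Eq. (S5),
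$$\mathbb E[\Delta\Theta\mid M]\le\ln\chi(Q)-\frac{1+\theta}N+r^2\Big[-4(1-\theta)Q+C\Big(Q^2+\beta+\frac1N\Big)\Big].$$
For large $N$ the bracket is negative on $q/2\le Q\le2q$. It is at most $C(Q-q)^2$ above this range and at most $C(q+\beta)$ below it. Equations (S11)–(S13) give $\mu_d\le\ln\chi_1-\theta/N+o(1/N)$. Letting $\theta\to1$ completes the proof. ∎

### S3. Proof of Theorem 3

Here $N$ is fixed and constants may depend on it. We keep the representation $z=\sqrt Q\,\zeta$ and $\delta=\sqrt D\,(r\zeta+\sqrt{1-r^2}\,\xi)$, now with $(\zeta,\xi)$ a uniformly random orthonormal pair. Their components are bounded, so Taylor expansions in $Q$ are uniform. Put $\omega=N/(N+2)$, so that $\mathbb E\langle\zeta^4\rangle=3\omega$ and $\mathbb E\langle\zeta^2\xi^2\rangle=\omega$.

*The signal.* The ratio $Q_+/Q$ lies between $\sigma_w^2(1-CQ)$ and $\sigma_w^2(1-cQ)$. After finitely many layers, therefore, $c\tau\le Q\le C\tau$ surely. In particular $\overline{\Delta\ln Q}=\overline{\Delta Q}=0$. These two identities read
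$$\tau-2\omega\overline Q=O(\tau^2),\qquad \tau\overline Q-2\omega\overline{Q^2}=O(\tau^3).$$
Hence
$$\overline{Q^2}=\frac{\tau^2}{4\omega^2}+O(\tau^3). \tag{S14}$$

*Transverse growth.* Define
$$H(Q)=\mathbb E\ln\big\langle(\Pi\phi'\xi)^2\big\rangle-\mathbb E\ln\big[\langle\phi^2\rangle/Q\big].$$
We use the expansions $\phi^2=z^2-\frac23z^4+\frac{17}{45}z^6+\dots$, $\phi'^2=1-2z^2+\frac73z^4+\dots$ and $\phi\phi'=z-\frac43z^3+\dots$. The term of order $Q$ is $\mathbb E\big[\frac23\langle\zeta^4\rangle-2\langle\zeta^2\xi^2\rangle\big]=0$. So $H=H_2Q^2+O(Q^3)$, with
$$H_2=\mathbb E\Big[\tfrac73\langle\zeta^4\xi^2\rangle-2\langle\zeta^2\xi^2\rangle^2-\tfrac{16}9\langle\zeta^3\xi\rangle^2-\tfrac{17}{45}\langle\zeta^6\rangle+\tfrac29\langle\zeta^4\rangle^2\Big].$$

Let $B=N^2/[(N+2)(N+4)(N+6)]$. The moments of the uniform law on the sphere give
$$\mathbb E\langle\zeta^6\rangle=5\,\mathbb E\langle\zeta^4\xi^2\rangle=15(N+6)B,\qquad \mathbb E\langle\zeta^4\rangle^2=(9N+96)B.$$
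Averaging first over $\xi$, which is uniform on a sphere in $\zeta^\perp$,
$$\mathbb E\langle\zeta^3\xi\rangle^2=\frac{\mathbb E[\langle\zeta^6\rangle-\langle\zeta^4\rangle^2]}{N-1}=6B,$$
$$\mathbb E\langle\zeta^2\xi^2\rangle^2=\frac{N^2-4\mathbb E\langle\zeta^6\rangle+3\mathbb E\langle\zeta^4\rangle^2}{N^2-1}=\frac{N^2+13N+24}{N+1}\,B.$$
Substituting,
$$H_2=\frac{4B\,(N^2-3N-22)}{3(N+1)}. \tag{S15}$$

*Lower bound.* Equation (S6) still holds, but $\xi$ is no longer Gaussian. The map $J:\xi\mapsto\Pi\phi'\xi$ acts between spaces of dimension $N-1\ge3$ and is within $O(Q)$ of an isometry. The vector $p$ lies in its target space. Consider $\Psi_J(p)=\mathbb E_\xi\ln|J\xi+p|^2$.

If $J$ is an isometry, $\Psi_J$ is radial and has positive Laplacian $2(N-3)\,\mathbb E|J\xi+p|^{-2}$. It is therefore strictly increasing in $|p|$, and its Hessian at zero is positive definite.

For general $J$, the function $\Psi_J$ is even in $p$ and tends to infinity with $|p|$, uniformly for bounded $J$. It depends continuously on $J$: locally uniformly in $p$, because the logarithmic singularity is integrable, and in $C^2$ near $p=0$. So its minimum remains at $p=0$ when $Q$ is small.

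We may thus drop $p$ and obtain $\mathbb E[\Delta\ln(D^\perp/Q)\mid M]\ge H(Q)$. The initial layers contribute only a finite amount, again by integrability of the logarithm. Hence
$$\mu_d\ge H_2\overline{Q^2}-C\tau^3 .$$

*Upper bound.* Take $\Theta=\ln(D/Q)-\theta r^2$ with $0<\theta<1$. By the symmetries $\xi\to-\xi$ and $\delta\to-\delta$, the Taylor coefficients of $\mathbb E[\Delta\Theta\mid M]$ in $Q$ are polynomials in $r^2$.

The coefficient of $Q$ is $-4\omega r^2[1-\theta(1-r^2)]$. The coefficient of $Q^2$ at $r=0$ is $H_2+\frac{16}9(1-\theta)\,\mathbb E\langle\zeta^3\xi\rangle^2$. Therefore
$$\mathbb E[\Delta\Theta\mid M]\le H_2Q^2+C(1-\theta)Q^2+Qr^2\big[CQ-4\omega(1-\theta)\big]+CQ^3 .$$
Choose $1-\theta$ to be a large constant times $\tau$, so that the bracket is negative. Then $\mu_d\le H_2\overline{Q^2}+C\tau^3$.

The two bounds, together with Eqs. (S14) and (S15), give Eq. (11). ∎
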